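# Piper's conjecture in Desarguesian planes and a one-point characterisation of Buekenhout–Metz unitals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U$ be an arbitrary unital in $\mathrm{PG}(2,q^2)$, $q>2$, and let $P\in U$. We prove that no O'Nan configuration of $U$ contains $P$ if and only if $U$ is an ovoidal Buekenhout–Metz unital with special point $P$. It follows that a unital in $\mathrm{PG}(2,q^2)$ without O'Nan configurations is a Hermitian curve. This proves Piper's conjecture for all unitals in $\mathrm{PG}(2,q^2)$. We also deduce that every unital in $\mathrm{PG}(2,q^2)$ isomorphic as a design to the Buekenhout–Tits unital is projectively equivalent to it.

## 1. Introduction

A *unital* in $\mathrm{PG}(2,q^2)$ is a set $U$ of $q^3+1$ points that meets every line in $1$ or $q+1$ points. These lines are called *tangents* and *secants* respectively. A point of $U$ lies on one tangent, and any other point lies on $q+1$ tangents. The secants make $U$ a $2$-$(q^3+1,q+1,1)$ design.

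Every known unital in $\mathrm{PG}(2,q^2)$ is an *ovoidal Buekenhout–Metz unital* [2, 4]. In the Bruck–Bose model in $\mathrm{PG}(4,q)$, such a unital is a cone over an ovoid that meets the hyperplane at infinity in one spread line. That spread line is the *special point*. Elliptic quadrics give the *orthogonal* Buekenhout–Metz unitals. These include the Hermitian curve, for which every point is special. Tits ovoids give the *Buekenhout–Tits* unitals.

An *O'Nan configuration* consists of four secants that meet pairwise in six distinct points of $U$. It depends only on the design. O'Nan [14] showed that the Hermitian unital has no such configuration, and Piper [16] conjectured that this property characterises it among $2$-$(q^3+1,q+1,1)$ designs.

**Previous results.** Wilbrink [18] proved the conjecture under two additional configurational hypotheses, of which one suffices for even order (see also Hui [10]). Feng and Li [9] verified it for the known unitals of $\mathrm{PG}(2,q^2)$, by constructing an O'Nan configuration in every non-Hermitian orthogonal Buekenhout–Metz unital and every Buekenhout–Tits unital. Jackson and Wild [11] found further configurations in the orthogonal family. To our knowledge, the conjecture was open for general unitals in $\mathrm{PG}(2,q^2)$.

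A related question is whether the design determines the point set. Korchmáros, Siciliano and Szőnyi [13] proved this for the Hermitian unital, and Korchmáros and Siciliano [12] for orthogonal Buekenhout–Metz unitals. Faulkner and Van de Voorde [8] showed that all unitals obtained from the Buekenhout–Tits construction are projectively equivalent.

**New results.** Our main theorem makes no assumption on the form or the symmetry of the unital, and it excludes O'Nan configurations at only one point.

**Theorem 1.** *Let $U$ be a unital in $\mathrm{PG}(2,q^2)$, $q>2$, and let $P\in U$. Then no O'Nan configuration of $U$ contains $P$ if and only if $U$ is an ovoidal Buekenhout–Metz unital with special point $P$.*

**Corollary 2 (Piper's conjecture in $\mathrm{PG}(2,q^2)$).** *For every prime power $q$, a unital in $\mathrm{PG}(2,q^2)$ is a Hermitian curve if and only if it has no O'Nan configuration. In a non-Hermitian unital, every point with at most one exception lies in an O'Nan configuration.*

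**Corollary 3.** *Let $q>2$, and let $U,U'$ be unitals in $\mathrm{PG}(2,q^2)$ that are isomorphic as designs. If $U$ is an ovoidal Buekenhout–Metz unital, then so is $U'$, and their base ovoids are equivalent under a collineation. If $U$ is a Buekenhout–Tits unital, then $U'$ is projectively equivalent to $U$.*

We do not settle Piper's conjecture for designs that are not embedded in $\mathrm{PG}(2,q^2)$.

We use the following published results.

* **(K1)** For $q>2$, no O'Nan configuration of an ovoidal Buekenhout–Metz unital contains its special point [2, Lemma 7.42].
* **(K2)** If $q>2$ and every secant through $P\in U$ meets $U$ in a Baer subline, then $U$ is an ovoidal Buekenhout–Metz unital with special point $P$ [6, 17].
* **(K3)** An ovoidal Buekenhout–Metz unital is Hermitian if some secant not through the special point meets it in a Baer subline [3].
* **(K4)** Every unital in $\mathrm{PG}(2,4)$ is Hermitian [2]. Every unital in $\mathrm{PG}(2,9)$ or $\mathrm{PG}(2,16)$ is an orthogonal Buekenhout–Metz unital [15, 1].
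* **(K5)** A non-Hermitian orthogonal Buekenhout–Metz unital contains an O'Nan configuration [9, Theorem 3.1]. Its stabiliser is transitive on its non-special points [2, Theorems 4.12 and 4.23].

The results for $q=3,4$ in (K4) are computer classifications. We use (K4) and (K5) only for $q\le4$. The new work is the following theorem, whose proof needs no computer.

**Theorem 4.** *Let $q\ge5$, and suppose that no O'Nan configuration of $U$ contains $P\in U$. Then every secant through $P$ meets $U$ in a Baer subline.*

We attach three nonnegative "defects" to $P$, all of which vanish in the Buekenhout–Metz case. Second and third moment counts then give linear inequalities that force the defects to be zero. The main tool is the standard orthogonal decomposition of functions on $\mathbb F_{q^2}^3$, familiar from the theory of two-weight sets [5].

## 2. Three defects

In Sections 2–6 we assume the hypotheses of Theorem 4. Write
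$$F=\mathbb F_{q^2},\qquad k=q-1,\qquad U_0=U\setminus\{P\}.$$
The symbol $\mathbb E$ denotes a uniform average.

Points and lines of the plane are the $1$- and $2$-dimensional subspaces of $F^3$. Choose coordinates so that $P=\langle u\rangle$ with $u=(0,1,0)$, and so that the tangent at $P$ is the line $\ell_\infty$ with last coordinate zero. Write $(a,y)$ for $\langle(a,y,1)\rangle$. The secants through $P$ are the vertical lines, so
$$U_0=\{(a,y):a\in F,\ y\in A_a\},\qquad |A_a|=q .$$
We must show that each $A_a$ is an affine $\mathbb F_q$-line in $F$.

We regard a nonvertical affine line $\ell$ as the graph of a function $a\mapsto\ell(a)$. For two distinct such lines put
$$t(\ell,\ell')=|\{a\in F:\ \ell(a)\in A_a\text{ and }\ell'(a)\in A_a\}|\le q+1 .$$
The hypothesis gives
$$t(\ell,\ell')\le2\quad\text{whenever $\ell$ and $\ell'$ meet in a point of $U$.}\tag{1}$$
Otherwise $\ell$, $\ell'$ and two vertical lines would form an O'Nan configuration containing $P$.

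Call $f:F\to[0,1]$ a *profile* if $\sum f=q$. Its *defect* is
$$D(f)=\sum f(1-f)=q-\sum f^2\ \ge 0 .$$
Note that $\sum(1-f)=qk$ and $\sum(1-f)^2=qk-D(f)$.

**Differences.** Let $r_a(w)=|\{y\in A_a:y+w\in A_a\}|$ and $\varphi(w)=\mathbb E_a\,r_a(w)/q$. Then $\varphi$ is a profile with $\varphi(0)=1$. Put
$$\alpha=D(\varphi),\qquad W=\mathbb E_a\sum_w\big(r_a(w)-q\varphi(w)\big)^2 .$$
Thus $\sum_{w\neq0}\varphi(w)^2=k-\alpha$.

**Ratios.** For $X=(a,y)\in U_0$ and $\lambda\in F$ let
$$n_X(\lambda)=|\{(s,s')\in A_a^2:\ s\ne s',\ s+\lambda(s'-s)=y\}| .$$
Then $0\le n_X\le k$, $n_X(0)=n_X(1)=k$ and $\sum_\lambda n_X(\lambda)=qk$. Hence $\psi=\mathbb E_X\,n_X/k$ is a profile. The value $\psi(\lambda)$ is the probability that $s+\lambda(s'-s)\in A_a$, for random $a$ and random distinct $s,s'\in A_a$. Put
$$\sigma=D(\psi),\qquad \nu_X=n_X-k\psi,\qquad V=\mathbb E_X\sum_\lambda\nu_X(\lambda)^2 .$$
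We have $\mathbb E_X\nu_X(\lambda)=0$ and $\sum_\lambda\nu_X(\lambda)=0$.

**Transversals.** For $a\ne b$ and $\lambda\ne0,1$, put $c=a+\lambda(b-a)$. Let $\tau(a,b,\lambda)$ be the number of nonvertical lines $\ell$ with $\ell(a)\in A_a$, $\ell(b)\in A_b$ and $\ell(c)\in A_c$. By (1), these lines take distinct values at each of $a,b,c$, so $\tau\le q$.

Each of the $q^2$ lines with $\ell(a)\in A_a$ and $\ell(b)\in A_b$ contains $k$ further points of $U_0$. Therefore $\sum_\lambda\tau(a,b,\lambda)=q^2k$. It follows that
$$\xi(0)=\xi(1)=1,\qquad \xi(\lambda)=1-\tfrac1q\,\mathbb E_{a\ne b}\,\tau(a,b,\lambda)\quad(\lambda\ne0,1)$$
defines a profile. Put $\delta=D(\xi)$.

**Lemma 5.** *If $\sigma=0$, then every $A_a$ is an affine $\mathbb F_q$-line.*

*Proof.* If $\sigma=0$, then $\psi$ is the indicator function of a $q$-set $K$ containing $0$ and $1$. This set consists of those $\lambda$ for which $s+\lambda(s'-s)\in A_a$ for all $a$ and all $s,s'\in A_a$. Applying this property twice shows that $K$ is closed under multiplication. So $K\setminus\{0\}$ is the subgroup of order $q-1$ of $F^*$, and $K=\mathbb F_q$. Hence $A_a=s+\mathbb F_q(s'-s)$ for any distinct $s,s'\in A_a$. ∎

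**Lemma 6.** *We have*
$$\sigma+\delta\le\frac{4(q-2)}{k}\,\alpha.\tag{A}$$

*Proof.* Fix $\lambda\ne0,1$ and $w\ne0$. Let $\ell$ be counted by $\tau(a,b,\lambda)$, and let $\ell'$ be the line with $\ell'(a)=\ell(a)$ and $\ell'(b)=\ell(b)+w$. Then $\ell'(c)=\ell(c)+\lambda w$. By (1), either $\ell(b)+w\notin A_b$ or $\ell(c)+\lambda w\notin A_c$. The lines counted by $\tau$ have distinct values at $b$ and at $c$, so
$$\tau(a,b,\lambda)\le\big(q-r_b(w)\big)+\big(q-r_c(\lambda w)\big).$$
Average over $a\ne b$. Both $b$ and $c$ are uniformly distributed, and we get
$$1-\xi(\lambda)\le\big(1-\varphi(w)\big)+\big(1-\varphi(\lambda w)\big).\tag{2}$$

Now choose $a$ and three distinct elements $s,s',s''\in A_a$ at random. Apply (2) with $w=s'-s$ and $\lambda=(s''-s)/w$. The ratio $\lambda$ has distribution $\psi/(q-2)$ on $F\setminus\{0,1\}$. Each of $w$ and $\lambda w$ has distribution $\varphi/k$ on $F^*$. Taking expectations gives
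$$\sum\psi(1-\xi)\le\frac{2(q-2)}k\,\alpha .$$
Finally, $\sigma+\delta=2q-\sum\psi^2-\sum\xi^2\le2q-2\sum\psi\xi=2\sum\psi(1-\xi)$. ∎

## 3. A second moment identity

Define
$$N=\Big\{\tfrac{1}{s-s'}\,(a,s,1):\ a\in F,\ s,s'\in A_a,\ s\ne s'\Big\}\subset F^3 .$$
This set has $q^3k$ elements and is disjoint from $Fu$. If $v\in N$ corresponds to $(a,s,s')$, then
$$\langle v-\lambda u\rangle=\big(a,\ s+\lambda(s'-s)\big).\tag{3}$$
In particular $\langle v\rangle$ and $\langle v-u\rangle$ belong to $U$.

**Lemma 7.** *Let $X\in U_0$. A coset of $X$ in $F^3$ that is not contained in $Fu+X$ contains at most one element of $N$.*

*Proof.* Suppose it contains distinct $v,v'\in N$. Then $u,v,v'$ is a basis of $F^3$, and the six points
$$\langle u\rangle,\ \langle v\rangle,\ \langle v'\rangle,\ \langle v-u\rangle,\ \langle v'-u\rangle,\ \langle v-v'\rangle$$
lie in $U$. In coordinates for this basis, they are the pairwise intersections of the lines $z_1=0$, $z_2=0$, $z_3=0$ and $z_1+z_2+z_3=0$. This is an O'Nan configuration containing $P$. ∎

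Define $h:F^3\to\mathbb R$ by
$$h=1\text{ on }N,\qquad h(\lambda u)=1-q\psi(\lambda)\quad(\lambda\in F),\qquad h=0\text{ elsewhere.}$$
For a subset $L\subset F^3$, write $h[L]=\sum_{v\in L}h(v)$. Since $h[Fu]=0$, the mean of $h$ is $h_0=k/q^3$. With the unnormalised Euclidean norm,
$$\|h\|^2=q^3k+q^2(k-\sigma).\tag{4}$$
By (3), for $X\in U_0$ we have
$$h[\lambda u+X]=n_X(\lambda)+1-q\psi(\lambda)=1-\psi(\lambda)+\nu_X(\lambda).\tag{5}$$

For a line $\ell$ of the projective plane, let $E_\ell$ be the space of real functions on $F^3$ that have mean zero and are constant on the cosets of $\ell$. These $q^4+q^2+1$ spaces are mutually orthogonal, and each has dimension $q^2-1$. Together with the constants they therefore span all functions on $F^3$. Write
$$h=h_0+\sum_\ell h_\ell,\qquad h_\ell\in E_\ell .$$
Averaging over a coset of a line $\ell$, or of a point $Z$, gives
$$q^{-4}\,h[v+\ell]=h_0+h_\ell(v),\qquad q^{-2}\,h[v+Z]=h_0+\sum_{\ell\ni Z}h_\ell(v).\tag{6}$$
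The constant function $h_0$ has squared norm $k^2$. By orthogonality,
$$Q(Z):=\sum_{\ell\ni Z}\|h_\ell\|^2=q^{-2}\sum_{L\in F^3/Z}h[L]^2-k^2.\tag{7}$$

Let $S\ge0$ be the sum of $\|h_\ell\|^2$ over all nonvertical secants $\ell$.

**Lemma 8.** *The sum of $\|h_\ell\|^2$ over the vertical secants is $W$, and*
$$S+\frac kq\,W=k\sigma+V-q\alpha.\tag{B}$$

*Proof.* Let $X\in U_0$. Exactly $qk$ elements of $N$ lie in $Fu+X$. By Lemma 7, the other $(q^2-1)qk$ lie in distinct cosets of $X$. Using (5) for the cosets inside $Fu+X$, we obtain
$$\mathbb E_X\sum_{L\in F^3/X}h[L]^2=(q^2-1)qk+(qk-\sigma)+V=q^3k-\sigma+V .$$
Thus (7) gives
$$\sum_{X\in U_0}Q(X)=q^3k-q\sigma+qV.\tag{8}$$

For $w\ne0$, the sum of $h$ over the coset $w^{-1}(a,0,1)+P$ is $r_a(w)$. On every coset of $P$ inside $\ell_\infty$ the sum is $0$. Therefore
$$Q(P)=q^2(k-\alpha)+W-k^2.\tag{9}$$
The coset of $\ell_\infty$ with last coordinate $1/w$ has sum $q^3\varphi(w)$, and $h[\ell_\infty]=0$. By (6), $\|h_{\ell_\infty}\|^2=q^2(k-\alpha)-k^2$. Subtracting this from (9) proves the first assertion.

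The sum $\sum_{X\in U}Q(X)$ counts each tangent once and each secant $q+1$ times. Hence
$$q(S+W)=\sum_{X\in U}Q(X)-\big(\|h\|^2-k^2\big).$$
By (4), (8) and (9), the right side equals $qk\sigma+qV-q^2\alpha+W$. This is (B). ∎

## 4. The tangent lines

Let $\ell_X$ be the tangent at $X\in U_0$. It does not contain $P$, so its cosets in $F^3$ are the sets $\lambda u+\ell_X$. Each of these is a union of $q^2$ cosets of $X$, of which only $\lambda u+X$ lies in $Fu+X$.

Let $\mu_X(\lambda)\in[0,1]$ be the proportion of the other $q^2-1$ cosets that meet $N$. By Lemma 7 and (5),
$$h[\lambda u+\ell_X]=(q^2-1)\mu_X(\lambda)+1-\psi(\lambda)+\nu_X(\lambda)\ \le\ q^2+\nu_X(\lambda).\tag{10}$$

**Lemma 9.** *With $\gamma=2q/(q^2-1)$, we have*
$$V\le\gamma S+2\sigma.\tag{C}$$

*Proof.* Fix $\lambda$. The number $(q^2-1)\sum_X\mu_X(\lambda)$ counts the pairs $(v,X)\in N\times U_0$ for which $\langle v-\lambda u\rangle$ is a point of $\ell_X$ other than $X$. By (3), the affine point $\langle v-\lambda u\rangle$ lies outside $U$ for exactly $q^3k(1-\psi(\lambda))$ elements $v\in N$. Each such $v$ occurs in $q+1$ pairs, and the others occur in none. Hence
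$$\mathbb E_X\,\mu_X(\lambda)=1-\psi(\lambda).$$
A random variable in $[0,1]$ with mean $p$ has variance at most $p(1-p)$. Therefore
$$\mathbb E_X\sum_\lambda\big(\mu_X(\lambda)-1+\psi(\lambda)\big)^2\le\sigma.\tag{11}$$

Put $e_X(\lambda)=h[\lambda u+X]-q^{-2}h[\lambda u+\ell_X]$. By (5) and (10),
$$\nu_X=\frac{q^2}{q^2-1}\,e_X+(\mu_X-1+\psi).\tag{12}$$
In particular $\sum_Xe_X(\lambda)=0$. By (6),
$$e_X(\lambda)=q^2\sum_{\text{secants }\ell\ni X}h_\ell(\lambda u).$$
The vertical secant $\ell$ through $X$ contributes nothing, because $\lambda u\in\ell$ and $h[\ell]=qk=q^4h_0$.

Let $B$ be the incidence matrix with rows indexed by $U_0$ and columns by the nonvertical secants. For fixed $\lambda$, the vectors $e=(e_X(\lambda))_X$ and $g=(h_\ell(\lambda u))_\ell$ satisfy $e=q^2Bg$. Also
$$BB^{\mathsf T}=(q^2-1)I+J-J',$$
where $J$ is the all-ones matrix and $J'$ is block diagonal, with one all-ones block for each vertical line. Since $Je=0$ and $J'$ is positive semidefinite, $\|B^{\mathsf T}e\|^2\le(q^2-1)\|e\|^2$. Consequently
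$$\|e\|^2=q^2\langle B^{\mathsf T}e,g\rangle\le q^2\sqrt{q^2-1}\,\|e\|\,\|g\|,$$
so $\|e\|^2\le q^4(q^2-1)\|g\|^2$.

For a nonvertical secant $\ell$ we have $q^4\sum_\lambda h_\ell(\lambda u)^2=\|h_\ell\|^2$. Summing over $\lambda$ gives
$$\sum_{X,\lambda}e_X(\lambda)^2\le(q^2-1)S .$$
Apply $(x+y)^2\le2x^2+2y^2$ to (12), and use (11) and $|U_0|=q^3$. We obtain
$$V\le2\cdot\frac{q^4}{(q^2-1)^2}\cdot\frac{(q^2-1)S}{q^3}+2\sigma=\gamma S+2\sigma. \qquad∎$$

## 5. A third moment count

**Lemma 10.** *We have*
$$k\alpha\le\delta+\frac{S+W}{k}+\frac V{k^2}.\tag{D}$$

*Proof.* Let $M$ be the sum of $t(t-1)(t-2)$, with $t=t(\ell,\ell')$, over all ordered pairs of distinct nonvertical affine lines. Double counting and convexity give
$$M=\sum_{a\ne b}\ \sum_{\lambda\ne0,1}\tau(\tau-1)\ \ge\ q^2(q^2-1)\sum_\lambda\big(q^2(1-\xi)^2-q(1-\xi)\big).$$
Since $\xi$ is a profile, this says
$$M\ge q^4(q^2-1)(k^2-\delta).\tag{13}$$

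We bound $M$ from above according to where $\ell$ and $\ell'$ meet. By (1), pairs meeting in $U$ contribute nothing.

*Parallel pairs.* For $w\ne0$, the sum of $t(t-1)$ over the pairs $(\ell,\ell+w)$ is
$$\sum_{a\ne b}r_a(w)r_b(w)\le(1-q^{-2})\Big(\sum_ar_a(w)\Big)^2=q^4(q^2-1)\varphi(w)^2 .$$
As $t-2\le k$, the parallel pairs contribute at most
$$q^4(q^2-1)\,k\,(k-\alpha).\tag{14}$$

*Pairs meeting in an affine point $Z\notin U$.* To such a pair attach the set $L=\ell\cap(u+\ell')\subset F^3$, which is a coset of $Z$. It is disjoint from $Fu$, because neither $\ell$ nor $\ell'$ contains $u$. It determines the pair, since $L$ spans $\ell$ and $L-u$ spans $\ell'$.

By (3), the element of $N$ corresponding to $(a,s,s')$ lies in $L$ exactly when $s=\ell(a)$ and $s'=\ell'(a)$. Since $Z\notin U$, every $a$ counted by $t(\ell,\ell')$ has $\ell(a)\ne\ell'(a)$. Thus
$$t(\ell,\ell')=h[L].$$

The point $Z$ lies on $q+1$ tangents, all of the form $\ell_X$ with $X\in U_0$. For an arbitrary coset $L=v+Z$, define $\lambda_X(L)$ by $L\subset\lambda_X(L)u+\ell_X$. By (6) and (10),
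$$q^2h_{\ell_X}(v)\le\frac1q+\frac{\nu_X(\lambda_X(L))}{q^2}.$$
Since $q^2h_0+(q+1)/q=2$, the second formula in (6) gives $h[L]\le2+\varepsilon(L)$, where
$$\varepsilon(L)=q^{-2}\sum_{X:\ Z\in\ell_X}\nu_X(\lambda_X(L))\ +\ q^2\sum_{\text{secants }m\ni Z}h_m(v).$$

Each summand is a function on $F^3/Z$ that has mean zero and is constant on the cosets of one line through $Z$. Different summands belong to different lines, so they are orthogonal. Hence
$$\sum_{L\in F^3/Z}\varepsilon(L)^2=q^{-2}\sum_{X:\ Z\in\ell_X}\ \sum_\lambda\nu_X(\lambda)^2\ +\ q^2\sum_{\text{secants }m\ni Z}\|h_m\|^2 .$$
A tangent has $q^2$ points outside $U$, and a secant has $qk$. Summing over affine $Z\notin U$ and using Lemma 8, we get
$$\sum_Z\sum_{L\in F^3/Z}\varepsilon(L)^2\le q^3\big(V+k(S+W)\big).$$

The function $t(t-1)/(t-2)$ is convex on $[3,q+1]$, with endpoint values $6$ and $q(q+1)/k\ge6$. So whenever $t=t(\ell,\ell')\ge3$,
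$$t(t-1)(t-2)\le\frac{q(q+1)}k(t-2)^2\le\frac{q(q+1)}k\,\varepsilon(L)^2 .$$
These pairs therefore contribute at most
$$\frac{q^4(q+1)}k\big(V+k(S+W)\big).\tag{15}$$

Compare (13) with the sum of (14) and (15), and divide by $q^4(q^2-1)$. This gives (D). ∎

## 6. Proof of Theorem 4

By (A) and Lemma 5, it suffices to prove that $\alpha=0$.

Put $T=(q+1)\sigma-q\alpha$. Substitute (C) into (B), and note that $k/q\ge1-\gamma>0$. This gives
$$0\le S+W\le\frac T{1-\gamma},\qquad V\le\frac{\gamma T}{1-\gamma}+2\sigma.\tag{16}$$
Multiplying (D) by $k$ and using (16), we obtain
$$k^2\alpha\le k\delta+\frac{2\sigma}k+\kappa T,\qquad\text{where }\ \kappa=\frac{1+\gamma/k}{1-\gamma}.\tag{17}$$

**The case $q\ge7$.** Here $\gamma\le7/24$, so $\kappa\le151/102<3/2$. Since $T\ge0$, inequalities (17) and (A) give
$$\Big(k^2+\frac{3q}2\Big)\alpha\ \le\ \Big(\frac{3q}2+2\Big)(\sigma+\delta)\ \le\ \frac{(6q+8)(q-2)}{q-1}\,\alpha\ \le\ (6q+2)\,\alpha .$$
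Hence $\big(q^2-\tfrac{13}2q-1\big)\alpha\le0$. The coefficient is positive for $q\ge7$, so $\alpha=0$.

**The case $q=5$.** Here $\gamma=5/12$ and $\kappa=53/28<2$. Inequality (17) gives $26\alpha\le4\delta+\tfrac{25}2\sigma$, and (A) gives $\sigma+\delta\le3\alpha$. Together with (16), this yields
$$\sigma\ge\frac{28}{17}\,\alpha,\qquad 7V\le44\sigma-25\alpha.\tag{18}$$

Let $\beta$ be the proportion of $a\in F$ for which $A_a$ is not an affine $\mathbb F_5$-line. Take $X=(a,y)\in U_0$. If $A_a$ is such a line, then $n_X$ takes only the values $0$ and $4$. In every case,
$$\sum_\lambda n_X(\lambda)\big(4-n_X(\lambda)\big)\le3\sum_{\lambda\ne0,1}n_X(\lambda)=36 .$$
The average of the left side over $X$ is $16\sigma-V$. Therefore
$$16\sigma-V\le36\beta.\tag{19}$$

Now suppose that $A_a$ is not an affine $\mathbb F_5$-line, and let $w\ne0$. Every coset of $\mathbb F_5w$ that meets $A_a$ contains some $y\in A_a$ with $y+w\notin A_a$. At least two cosets meet $A_a$, so $r_a(w)\le3$.

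If $r_a(w)=3$, then exactly two cosets meet $A_a$, and one of them contains at most two of its elements. For $w'\notin\mathbb F_5w$, all pairs $(y,y+w')$ in $A_a$ then go from the same one of these cosets to the other, because the characteristic is odd. So $r_a(w')\le2$. Thus $r_a(w)=3$ for at most four values of $w$.

Since $\sum_{w\ne0}r_a(w)=20$, it follows that
$$\sum_wr_a(w)\big(5-r_a(w)\big)\ge3\cdot20-4\cdot3=48 .$$
The left side is nonnegative for every $a\in F$, and its average is $25\alpha-W$. Hence $48\beta\le25\alpha$.

Combining this with (19) and the second inequality of (18) gives
$$112\sigma\le44\sigma-25\alpha+\frac{525}4\,\alpha,\qquad\text{that is,}\qquad\sigma\le\frac{25}{16}\,\alpha .$$
As $25/16<28/17$, the first inequality of (18) forces $\alpha=0$. This proves Theorem 4. ∎

## 7. Proofs of the main results

**Proof of Theorem 1.** The "if" direction is (K1). Conversely, suppose that no O'Nan configuration contains $P$. For $q\ge5$, apply Theorem 4 and (K2).

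For $q=3,4$, the unital is an orthogonal Buekenhout–Metz unital by (K4). If it is Hermitian, then every point is special. Otherwise (K5) shows that every non-special point lies in an O'Nan configuration, so $P$ is the special point. ∎

**Proof of Corollary 2.** The Hermitian unital has no O'Nan configuration [14]. Conversely, suppose that two distinct points $P,P'\in U$ lie in no O'Nan configuration. If $q=2$, then $U$ is Hermitian by (K4). If $q>2$, then both $P$ and $P'$ are special points by Theorem 1. Any secant through $P'$ other than $PP'$ meets $U$ in a Baer subline not containing $P$. By (K3), $U$ is Hermitian. ∎

**Proof of Corollary 3.** Let $P$ be a special point of $U$, and let $P'$ be its image under a design isomorphism. No O'Nan configuration contains $P$, so none contains $P'$. By Theorem 1, $U'$ is an ovoidal Buekenhout–Metz unital with special point $P'$.

To compare the ovoids we use the familiar inversive plane at the special point (compare [2, 18]). Choose coordinates as in Section 2, scaled so that every $A_a$ is a coset of $\mathbb F_q$. Projection from the vertex of the cone identifies the base ovoid with
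$$\{(a,A_a):a\in F\}\subset F\times(F/\mathbb F_q)=\mathrm{AG}(3,q),$$
together with the vertical point at infinity $\infty$. Its affine points correspond to the blocks through $P$.

The line $y=ma+c$ projects onto the plane $\{(a,ma+c+\mathbb F_q):a\in F\}$, and every plane not through $\infty$ arises in this way. So a circle not through $\infty$ is precisely the set of blocks through $P$ that meet some fixed block not through $P$. These circles determine the remaining ones: three affine points lie on a circle through $\infty$ exactly when they lie on no circle avoiding $\infty$.

The two base ovoids therefore have isomorphic inversive planes. An isomorphism between the inversive planes of two ovoids is induced by a collineation of the ambient spaces [7, §6.1], so the ovoids are equivalent.

In particular, if $U$ is a Buekenhout–Tits unital, then so is $U'$. All Buekenhout–Tits unitals in $\mathrm{PG}(2,q^2)$ are projectively equivalent [8, Theorem 1], which completes the proof. ∎

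## References

1. J. Bamberg, A. Betten, C. E. Praeger, A. Wassermann, Unitals in the Desarguesian projective plane of order 16, *J. Statist. Plann. Inference* 144 (2014), 110–122.
2. S. G. Barwick, G. L. Ebert, *Unitals in Projective Planes*, Springer, 2008.
3. S. G. Barwick, C. T. Quinn, Generalising a characterisation of Hermitian curves, *J. Geom.* 70 (2001), 1–7.
4. F. Buekenhout, Existence of unitals in finite translation planes of order $q^2$ with a kernel of order $q$, *Geom. Dedicata* 5 (1976), 189–194.
5. R. Calderbank, W. M. Kantor, The geometry of two-weight codes, *Bull. London Math. Soc.* 18 (1986), 97–122.
6. L. R. A. Casse, C. M. O'Keefe, T. Penttila, Characterizations of Buekenhout–Metz unitals, *Geom. Dedicata* 59 (1996), 29–42.
7. P. Dembowski, *Finite Geometries*, Springer, 1968.
8. J. Faulkner, G. Van de Voorde, On the equivalence, stabilisers, and feet of Buekenhout–Tits unitals, arXiv:2209.10863.
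9. T. Feng, W. Li, On the existence of O'Nan configurations in ovoidal Buekenhout–Metz unitals in $\mathrm{PG}(2,q^2)$, *Discrete Math.* 342 (2019); arXiv:1810.00705.
10. A. M. W. Hui, A geometric proof of Wilbrink's characterization of even order classical unitals, *Innov. Incidence Geom.* 15 (2017), 145–167.
11. W.-A. Jackson, P. Wild, A note on Fano planes in orthogonal Buekenhout–Metz unitals of even order, arXiv:2403.05013; Triple O'Nan configurations in Buekenhout–Metz unitals of odd order, arXiv:2403.05027.
12. G. Korchmáros, A. Siciliano, Embedding of orthogonal Buekenhout–Metz unitals in the Desarguesian plane of order $q^2$, *Ars Math. Contemp.* 16 (2019), 609–623.
13. G. Korchmáros, A. Siciliano, T. Szőnyi, Embedding of classical polar unitals in $\mathrm{PG}(2,q^2)$, *J. Combin. Theory Ser. A* 153 (2018), 67–75.
14. M. E. O'Nan, Automorphisms of unitary block designs, *J. Algebra* 20 (1972), 495–511.
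15. T. Penttila, G. F. Royle, Sets of type $(m,n)$ in the affine and projective planes of order nine, *Des. Codes Cryptogr.* 6 (1995), 229–245.
16. F. Piper, Unitary block designs, in *Graph Theory and Combinatorics*, Res. Notes in Math. 34, Pitman, 1979, 98–105.
17. C. T. Quinn, L. R. A. Casse, Concerning a characterisation of Buekenhout–Metz unitals, *J. Geom.* 52 (1995), 159–167.
18. H. Wilbrink, A characterization of the classical unitals, in *Finite Geometries*, Lecture Notes in Pure and Appl. Math. 82, Dekker, 1983, 445–454.
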